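\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cH}{\mathcal H}
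\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Tate modules of Drinfeld modular Jacobians]{Generators and relations for the Tate modules of Drinfeld modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G18, 11F80}
\keywords{Drinfeld modular curves; Eisenstein ideal; Tate module; Component group.}

\begin{abstract}
Let $\fn$ be any non-zero ideal of $\F_q[T]$ and $\ell$ an odd prime not dividing $q$. We prove that, away from at most two maximal ideals of the Hecke algebra, the $\ell$-adic Tate module of $J_0(\fn)$ is generated by one vector, subject only to the Eichler--Shimura relations and explicit local relations. Eisenstein maximal ideals are allowed, even when the residual representation is trivial. We deduce Galois-theoretic descriptions of the Hecke algebra and of the component group at infinity, and we determine the kernels of these Eisenstein ideals.
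\end{abstract}

\maketitle

\section{Introduction}

One part of Mazur's theory of the Eisenstein ideal \cite{Mazur} concerns the index of that ideal and the rational torsion of the Jacobian. A deeper part describes the completed Hecke algebra and the Tate module. For Drinfeld modular curves of prime level both parts were developed by P\'al \cite{Pal}. Papikian and Wei \cite{PW1,PW2} found that composite levels behave differently. They worked out the levels of degree $3$ and asked what the general pattern is. The results on rational torsion have since been extended to many other levels \cite{PW3,Ho}. To our knowledge, the Hecke algebra and the Tate module at Eisenstein ideals of general composite level have not been described. Over $\Q$ there are results of this kind for special levels or signs \cite{CE,WW,Yoo,LMP}, and general conjectures on the Hecke algebra \cite{HPW}. In this paper we give a description over $\F_q(T)$ which applies to every level.

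\vspace{0.1in}

Put $A=\F_q[T]$ and $F=\F_q(T)$, and let $p$ be the characteristic of $F$. Fix a proper non-zero ideal $\fn\lhd A$ and an \textbf{odd} prime $\ell\neq p$. Let $J=J_0(\fn)$ be the Jacobian of the Drinfeld modular curve $X_0(\fn)$. We write $\cH_0(\fn,\Z)$ for the cuspidal harmonic cochains, $\T(\fn)$ for the Hecke algebra (with the operators $U_\fp$, $\fp\mid\fn$), and $\fE(\fn)$ for the ideal generated by the $T_\fp-|\fp|-1$, $\fp\nmid\fn$.

Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $\fn\infty$, and $\eps:G\to\Z_\ell^\times$ the cyclotomic character. For a place $w$, let $D_w\supset I_w$ be decomposition and inertia groups, $\phi_w\in D_w$ an arithmetic Frobenius element, and $|w|$ the order of the residue field.

The reduction of $J$ at $\infty$ is split toric, and the toric part of its $\ell$-adic Tate module is free of rank one over $\T(\fn)\otimes\Z_\ell$. The first Fourier coefficient gives a generator $v$; see \S\ref{ssToric}. For a maximal ideal $\fm\lhd\T(\fn)$ containing $\ell$, let $\T_\fm$ be the completion and $\Ta_\fm$ the $\fm$-adic Tate module of $J$.

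\begin{defn}\label{defExc}
The ideal $\fm$ is \textit{exceptional} if it contains $\fE(\fn)$, and either $U_\fp\equiv|\fp|$ for all $\fp\mid\fn$, or $\ell\mid q+1$ and $U_\fp\equiv1$ for all $\fp\mid\fn$.
\end{defn}

There are at most two exceptional ideals above $\ell$. If $U_\fp\notin\fm$, let $\lambda_\fp:D_\fp\to\T_\fm^\times$ be the unramified character with $\lambda_\fp(\phi_\fp)=U_\fp$.

\begin{thm}\label{thmA}
Assume $\fm$ is not exceptional. Then $\Ta_\fm$ is generated by $v$ as a $\T_\fm[G]$-module, and the following is a complete set of relations.
\begin{itemize}
\item[(a)] For $\fp\nmid\fn$, the operator $\phi_\fp^2-T_\fp\phi_\fp+|\fp|$ is zero.
\item[(b)] For $\fp\mid\fn$ with $U_\fp\notin\fm$ and $\sigma,\sigma'\in D_\fp$, the operator
$(\sigma-\eps\lambda_\fp^{-1}(\sigma))(\sigma'-\lambda_\fp(\sigma'))$ is zero.
\item[(c)] For $\sigma\in D_\infty$, we have $\sigma v=\eps(\sigma)v$.
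\end{itemize}
In other words, if $N$ is a finite continuous $\T_\fm[G]$-module satisfying (a) and (b), then every element of $N$ satisfying (c) is the image of $v$ under a unique homomorphism $\Ta_\fm\to N$.
\end{thm}

\begin{rem}
Some exception is necessary. If $\fn$ is prime, $\fm\supset\fE(\fn)$ and $\ell\nmid q-1$, then $J[\fm]\cong\Z/\ell\Z\oplus\mu_\ell$ by \cite{Pal}, so $v$ is not a generator. On the other hand, if $\fn$ is not square-free, then the ideal attached to a newform contains some $U_\fp$, so it is never exceptional.
\end{rem}

The coefficient ring can also be recovered from $G$. Let $t:G\to\T_\fm$ be the continuous function with $t(\phi_\fp)=T_\fp$. In \S\ref{ssUniv} we define a pseudodeformation ring $R$, and an $R[G]$-module $M$ with the generator and relations of Theorem \ref{thmA}. Neither definition refers to automorphic forms. Let $\Phi_\infty$ be the component group of $J$ at $\infty$.

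\begin{thm}\label{thmB}
Assume $\fm$ is not exceptional.
\begin{itemize}
\item[(i)] The ring $R$ is finite and flat over $\Z_\ell$, and
$$\T_\fm\cong R/\mathrm{Ann}_R(M/Rv),\qquad \cH_0(\fn,\Z_\ell)_\fm\cong M/Rv.$$
\item[(ii)] We have $(\Phi_\infty)_\fm\cong\T_\fm/\fI$, where $\fI$ is generated by the elements $t(\tau g)-t(g)$ with $\tau\in I_\infty$ and $g\in G$.
\end{itemize}
\end{thm}

For $\deg(\fn)=3$ one has $\Phi_\infty\cong\T(\fn)/\fE(\fn)$, but in general $\Phi_\infty$ is not Eisenstein \cite{PW2}. Part (ii) gives the replacement: $(\Phi_\infty)_\fm$ is the largest quotient of $\T_\fm$ in which $t$ is unramified at $\infty$.

Next we turn to the kernels. Choose $u_\fp\in\{0,1,|\fp|\}\subset\F_\ell$ for each $\fp\mid\fn$, with $u_\fp\neq0$ if $\fp^2\nmid\fn$. Every maximal ideal containing $\ell$ and $\fE(\fn)$ has the form $\fm=(\ell,\fE(\fn),U_\fp-u_\fp)$.

\begin{thm}\label{thmC}
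Assume that $(u_\fp)$ is not one of the systems in Definition \ref{defExc}.
\begin{itemize}
\item[(i)] Suppose $\ell\nmid q-1$. Let $P$ be the set of $\fp\mid\fn$ with $|\fp|\equiv\pm1 \pmod\ell$ and $u_\fp\in\{0,|\fp|\}$. Put $h=\#P-1$ if $\ell\mid q+1$ and some prime in $P$ has degree prime to $\ell$, and $h=\#P$ otherwise. Then $\fm$ is maximal if and only if $h>0$, and in that case there is an exact sequence
$$0\to\Z/\ell\Z\to J[\fm]\to\mu_\ell^{\,h}\to0.$$
\item[(ii)] Suppose $\ell\mid q-1$. Let $K/F$ be the maximal Galois extension of exponent dividing $\ell$ and nilpotency class at most $2$ which is unramified outside $\fn$ and totally split at $\infty$. Then $\fm$ is maximal if and only if $K\neq F$, and in that case
$$F(J[\fm])=K,\qquad \#J[\fm]=\ell\cdot[K:F].$$
Moreover, $\binom d2\leq\dim J[\fm]\leq1+\binom{d+1}2$, where $d$ is the $\ell$-rank of $(A/\fn)^\times/\F_q^\times$.
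\item[(iii)] If $\fm$ is maximal, then $\T_\fm$ is Gorenstein if and only if $\dim J[\fm]=2$.
\end{itemize}
\end{thm}

Part (i) resembles results over $\Q$ in \cite{Yoo,WW}. In (ii), by contrast, the dimension grows quadratically with the number of primes dividing $\fn$.

The proof of Theorem \ref{thmA} is organized as follows. The main point is that $R$ and $M/Rv$ have no $\ell$-torsion. In Section \ref{sFlat} we compute them by a Koszul complex on a space of $m$-tuples of matrices. The exactness of this complex comes from depth estimates for modules of covariants, proved in Section \ref{sCov}, and from de Jong's finiteness theorem \cite{dJ}. Section \ref{sGen} treats the generic fibre. In Section \ref{sComp} we use the flatness of a second ring, with no ramification at $\infty$, to lower the level at $\infty$; this shows that $v$ is a generator. Theorem \ref{thmC} is deduced in Section \ref{sKer}.

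The passage from finiteness to flatness is due to de Jong for deformation rings of irreducible representations. The shape of relation (b) is taken from \cite{CS,WW}. The idea that the homology of a modular curve should be computed on a space of Galois representations comes from the conjectures in \cite{Zhu,EGH}.

We leave two questions open.
\begin{enumerate}
\item What is the presentation at an exceptional ideal? When $\fn$ is square-free and $\ell\mid q-1$, the only possible Eisenstein ideal above $\ell$ is exceptional, so our results say nothing about it.
\item What happens for $\ell=2$ and for $\ell=p$?
\end{enumerate}

\section{Preliminaries}

\subsection{The toric part at infinity}\label{ssToric}
The facts used here are collected in \cite[\S2]{PW2}; see also \cite{GR}. Let $\sT$ be the Bruhat--Tits tree at $\infty$ and $\pi=T^{-1}$. The matrix $\left(\begin{smallmatrix}\pi^j&y\\0&1\end{smallmatrix}\right)$ represents a vertex $[j,y]$, which we say has \textit{height} $j$. It also represents the edge $e(j,y)$ from $[j,y]$ to $[j-1,y]$.

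The character group of $J$ at $\infty$ is $\cH_0(\fn,\Z)$. We let $\T(\fn)$ act on $J$ so that the induced action on this group is the usual one. The other convention is conjugate to ours by the Atkin--Lehner involution $W_\fn$. There is an exact sequence
\begin{equation}\label{eqToric}
0\to\Hom(\cH_0(\fn,\Z),\Z_\ell(1))\to\Ta_\ell J\to\cH_0(\fn,\Z_\ell)\to0,
\end{equation}
where the Hecke action on the last term is twisted by $W_\fn$. By \cite[Thm.~3.17]{Gek}, the pairing $(T,f)\mapsto(f|T)^\ast(1)$ between $\T(\fn)$ and $\cH_0(\fn,\Z)$ is perfect over $\Z[p^{-1}]$. Fix a generator of $\Z_\ell(1)$. The first term of \eqref{eqToric} is then free over $\T(\fn)\otimes\Z_\ell$ on the functional $v:f\mapsto f^\ast(1)$.

Evaluation at an edge $e$ is the functional $\mathbf f(e)v$, where, by the Fourier expansion,
\begin{equation}\label{eqf}
\mathbf f(e(j,y))=q^{2-j}\sum_{\deg\fa\leq j-2}T_\fa\,\nu(\fa y).
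\end{equation}
Here $\fa$ runs over monic polynomials, and $\nu(y)$ is $q-1$ or $-1$ according as the coefficient of $\pi$ in $y$ vanishes or not. A \textit{period} is the sum of $\mathbf f$ along the path from a vertex $x$ to $\gamma x$, with $\gamma\in\G_0(\fn)$. It does not depend on $x$.

Let $\tau_w\in I_w$ generate the maximal pro-$\ell$ quotient. The operator $\tau_\infty-1$ on $\Ta_\ell J$ is given by Grothendieck's monodromy pairing. Under the isomorphism $H_1(\G_0(\fn)\backslash\sT,\Z)\cong\cH_0(\fn,\Z)$ of \cite{GN}, this pairing sums a cochain along a cycle. We therefore have:

\begin{lem}\label{lemMon}
The kernel of $\tau_\infty-1$ is the toric part. Its image is spanned by the elements $\kappa v$, with $\kappa$ a period. The quotient of the toric part by this image is $\Phi_\infty\otimes\Z_\ell$.
\end{lem}

\subsection{Galois representations}
For a two-dimensional representation $\rho$ over $\Ql$ with determinant $\eps$, let $\fn_\rho$ be the finite part of its conductor. Assume $\fn_\rho\mid\fn$. For $\fp\mid\fn$ put
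$$e_\fp=\mathrm{ord}_\fp(\fn)-1-\mathrm{sw}_\fp(\rho),\qquad Q_{\rho,\fp}(X)=X^{e_\fp}\det(X-\phi_\fp\mid\rho_{I_\fp}),$$
where $\rho_{I_\fp}$ denotes the coinvariants. This polynomial has degree $\mathrm{ord}_\fp(\fn/\fn_\rho)+1$. Since $\ell\ne p$, the Swan conductor $\mathrm{sw}_\fp(\rho)$ depends only on the reduction of $\rho$.

Drinfeld's reciprocity law \cite{Dr1}, the automorphy of two-dimensional Galois representations \cite{JL,De1}, and the theory of old forms \cite{Cas} give
\begin{equation}\label{eqRec}
\Ta_\ell J\otimes\Ql\cong\bigoplus_\rho\rho\otimes\T_\rho,\qquad \T_\rho=\bigotimes_{\fp\mid\fn}\Ql[U_\fp]/(Q_{\rho,\fp}(U_\fp)),
\end{equation}
and $\T(\fn)\otimes\Ql=\prod\T_\rho$. Here $\rho$ runs over the irreducible representations as above whose restriction to $D_\infty$ is a ramified extension of $1$ by $\eps$. It follows that the relations of Theorem \ref{thmA} hold in $\Ta_\fm$.

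\subsection{The universal ring and module}\label{ssUniv}
For $g\in G$ put $g^\iota=\eps(g)g^{-1}$. By a \textit{pseudocharacter} we mean a continuous map $t:G\to\Lambda$ with
$$t(1)=2,\qquad t(gh)=t(hg),\qquad t(g)t(h)=t(gh)+\eps(g)t(g^{-1}h).$$
Its \textit{Cayley--Hamilton algebra} $E(t)$ is the quotient of the (completed) group algebra by the relations $g+g^\iota=t(g)$. Both $t$ and $\iota$ extend linearly to $E(t)$, and $x+x^\iota=t(x)$. Suppose that $\Lambda$ is complete local, and that $t$ reduces to the trace of a semisimple representation $\bar\rho$. Then $\ker\bar\rho$ maps into $1+\mathrm{rad}\,E(t)$. If $\bar\rho$ is absolutely irreducible, then $E(t)\cong\Mat_2(\Lambda)$. For these facts see \cite[\S\S1--3]{Ch}.

Let $k$ be a finite field of characteristic $\ell$ and $\cO=W(k)$. Fix a semisimple representation $\bar\rho:G\to\mathrm{GL}_2(k)$ with determinant $\eps$, and elements $u_\fp\in k$ for $\fp\mid\fn$. Let $S_0$ be the set of $\fp$ with $u_\fp=0$, and $S_1$ the set of the other primes dividing $\fn$. Consider lifts $(t,(U_\fp))$ of $(\tr\bar\rho,(u_\fp))$ to complete local $\cO$-algebras. Put $U_\infty=1$. For $w\in S_1\cup\{\infty\}$ define $\lambda_w$ as before, and put
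$$\delta_w(\sigma,\sigma')=(\sigma-\eps\lambda_w^{-1}(\sigma))(\sigma'-\lambda_w(\sigma')),\qquad\sigma,\sigma'\in D_w.$$
We impose two conditions.
\begin{itemize}
\item[(R0)] $U_\fp^{e_\fp}=0$ for $\fp\in S_0$.
\item[(R1)] For $w\in S_1\cup\{\infty\}$, we have $t|_{D_w}=\lambda_w+\eps\lambda_w^{-1}$, and $t(g\,\delta_w(\sigma,\sigma'))=0$ for all $g\in G$.
\end{itemize}
We assume that $e_\fp\geq1$ for $\fp\in S_0$ and that the residual datum satisfies (R1).

\begin{defn}
Let $R$ be the universal ring for lifts satisfying (R0) and (R1). Let $E$ be the quotient of its Cayley--Hamilton algebra by the $\delta_\fp(\sigma,\sigma')$, $\fp\in S_1$. Put
$$M=E\Big/\sum_{\sigma\in D_\infty}E(\sigma-\eps(\sigma)),\qquad C=M/Rv,$$
where $v$ is the class of $1$. If $\bar\rho$ is unramified at $\infty$, define $R'$ like $R$, but replace the condition at $\infty$ by the condition that $t$ be unramified there.
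\end{defn}

The ideal $\fm=(\ell,T_\fp-\tr\bar\rho(\phi_\fp),U_\fp-u_\fp)$ of $\T(\fn)\otimes\cO$ is maximal or the unit ideal. Let $\T$ and $\Ta$ be the corresponding completions; in the second case they are zero. By \eqref{eqRec}, every maximal ideal arises in this way for some $k$, and there are natural maps
$$R\twoheadrightarrow\T,\qquad M\to\Ta.$$
By Chebotarev's theorem, Theorem \ref{thmA} says that $M\otimes_R\T\to\Ta$ is an isomorphism.

Our statements are unaffected by enlarging $k$. So we assume that $k$ contains $\sqrt q$ and the eigenvalues of all $\bar\rho(g)$. From now on we also assume that the datum is not exceptional: if $\bar\rho=1\oplus\eps$, then $(u_\fp)$ is not one of the systems in Definition \ref{defExc}. We write $G^g$ for the kernel of $\deg:G\to\widehat\Z$.

\section{Modules of covariants}\label{sCov}

\subsection{Invariants of matrices}
Let $V$ be the standard representation of $\SL_2$ over $\cO$. Since $\ell$ is odd, $\Mat_2=\one\oplus\fg$, where $\fg$ consists of the matrices of trace zero, and $\fg\cong\fg^\ast\cong\mathrm{Sym}^2V$. Let $X$ be the scheme of $m$-tuples of matrices whose determinants are prescribed squares in $\cO^\times$. The group $\SL_2$ acts by conjugation, and $X\cong\SL_2^m$. Put
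$$\cM(W)=(W\otimes\cO[X])^{\SL_2},\qquad B_0=\cM(\one),\qquad E_0=\cM(\Mat_2).$$
The algebra $B_0$ is finitely generated, and each $\cM(W)$ is finite over it. We use two known facts.
\begin{itemize}
\item[(I1)] If $W$ is a direct summand of a tensor power of $V$, then $H^i(\SL_2,W\otimes\cO[X])=0$ for $i>0$, and likewise over $k$. Indeed, these modules have good filtrations \cite[II.4, II.B]{Jan}.
\item[(I2)] The ring $B_0$ is universal for pseudocharacters of the free group of rank $m$ with the prescribed determinant, and $E_0$ is the Cayley--Hamilton algebra. Every equivariant endomorphism of $\Mat_2\otimes\cO[X]$ is a sum of maps $\xi\mapsto x\xi x'$ and $\xi\mapsto t(x\xi)x'$, with $x,x'\in E_0$.
\end{itemize}
For $\Mat_2^m$ and the free algebra, (I2) consists of the fundamental theorems of Donkin and Zubkov; see \cite{DP,Pro}. It passes to $X$ by the vanishing of cohomology, because $X$ is cut out by a regular sequence of invariants.

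\subsection{Depth}
Statements like the next one are known in characteristic zero \cite{VdB}; see \cite[Appendix A]{RSV} for an analogue in positive characteristic. The weight argument in the proof is a simple case of Teleman's \cite{Tel}.

\begin{lem}\label{lemDepth}
Let $m\geq3$. At every closed point of $\Spec(B_0/\ell)$, the module $\cM(\fg^{\otimes n})/\ell$ has depth at least $2m-1$. If $n\leq m-2$, it has depth $3m-3$.
\end{lem}
\begin{proof}
We work over $k$ and put $W=\fg^{\otimes n}$. Let $X_b\subset X$ be the fibre over a closed point $b$. It is either one orbit, or it consists of conjugates of triangular tuples with given diagonals. So $\dim X_b\leq m+1$. By (I1) and the \v Cech complex,
$$R\G_b(\cM(W))=R\G(\SL_2,R\G_{X_b}(W\otimes\sO_X)).$$
As $X$ is smooth and $X_b$ has codimension at least $2m-1$, the first claim follows.

Let $\Omega\subset X\times\p^1$ be the open set where the line $L=\langle\xi\rangle$ is not preserved by all the matrices $x_i$. On the chart $\det(\xi,x_i\xi)\neq0$ we have the basis $(\xi,x_i\xi)$. Hence $\Omega$ is a $\mathrm{PGL}_2$-torsor over a smooth scheme $Y$ of dimension $3m-2$, and $\omega_Y$ pulls back to $\sO(-2)$.

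Let $\mathbf B$ be the upper triangular subgroup, and give its root the weight $2$. The fibre of $\sO(-2)$ at the fixed line has weight $2$, and $k[\mathbf B^m]$ has weights $\leq0$. Thus every invariant section of $\sO(2d)$, $d>0$, vanishes outside $\Omega$. So $\Omega$ is the semistable locus, and $Y$ is projective over $\Spec(B_0/\ell)$.

For an equivariant bundle $\mathcal F$ pulled back from $\p^1$, with fibre $\mathcal F_0$, the equivariant cohomology of $X\times\p^1$ with support outside $\Omega$ is
$$R\G(\mathbf B,\ H^m_{\mathbf B^m}(\sO_X)\otimes\mathcal F_0)[-m].$$
The subscheme $\mathbf B^m$ is cut out by $m$ functions of weight $2$, so this local cohomology module has weights $\leq-2m$. A $\mathbf B$-module with only negative weights has no cohomology, because the Hochschild complex of the unipotent radical then has only negative weights. If $n\leq m-2$, this applies to both $\mathcal F=W$ and $\mathcal F=W(-2)$. Therefore
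$$R\G(Y,W)=\cM(W),\qquad R\G(Y,W\otimes\omega_Y)=\cM(W)[-1].$$
Since $W\cong W^\ast$, the Grothendieck dual of $\cM(W)$ is $\cM(W)[3m-3]$. Local duality gives the second claim.
\end{proof}

\subsection{Pairs of matrices with a common eigenline}
For a place $w$, let $X_w$ be the scheme of pairs $(\phi,\tau)$ with determinants $|w|$ and $1$, and let $E_w$ be its algebra of matrix covariants. Let $Z_w\subset X_w\times\p^1$ be the scheme of triples $(\phi,\tau,L)$ such that $\phi$ preserves $L$ and $\tau$ acts trivially on $L$. Let $U_w$ be the eigenvalue of $\phi$ on $V/L$. For $w=\infty$ we require in addition that $U_\infty=1$. Put $c_\infty=3$, and $c_w=2$ otherwise. Then $Z_w$ is smooth of relative dimension $6-c_w$.

\begin{lem}\label{lemRes}
Let $j\in\{0,1,2\}$. Then $\sO(j)$ has no higher cohomology on $Z_w$, and $\G(Z_w,\sO(j))$ has an equivariant resolution by modules $W_i\otimes\cO[X_w]$, $0\leq i\leq c_w$, of the following kind.
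\begin{itemize}
\item For $j=0$, each $W_i$ is a sum of copies of $\one$ and $\fg$, and $W_0$ is trivial.
\item For $j=1$, each $W_i$ is a sum of copies of $V$, and $W_0=H^0(\p^1,\sO(1))$.
\item For $j=2$, each $W_i$ is a sum of copies of $\one$ and $\fg$, $W_0=H^0(\p^1,\sO(2))=\fg$, and $W_{c_w}$ is trivial.
\end{itemize}
\end{lem}
\begin{proof}
The locus where $\phi$ and $\tau$ preserve $L$ is the zero scheme of a regular section of $\sO(2)^2$. On it, $\sO(j)$ is resolved by $\sO(j-4)\to\sO(j-2)^2\to\sO(j)$. Push this forward to $X_w$. The extensions that occur split by (I1). For $j=0,1,2$ we obtain two-term resolutions of the shapes
$$\fg\to\one^3,\qquad V\to V,\qquad\one^3\to\fg.$$
In this locus $Z_w$ is cut out by a regular sequence of $c_w-1$ invariant functions. By (I1), multiplication by such a function lifts equivariantly to the resolution. Now take successive mapping cones.
\end{proof}

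\begin{lem}\label{lemLoc}
The invariant functions on $Z_w$ are the Laurent polynomials in $U_w$. The elements of $E_w[U_w^{\pm1}]$ which vanish on $Z_w$ form the two-sided ideal generated by
$$t(\phi)-U_w-|w|U_w^{-1},\quad t(\tau)-2,\quad\delta=(\phi-|w|U_w^{-1})(\tau-1),\quad t(\delta).$$
\end{lem}
\begin{proof}
On triangular pairs, a function invariant under the torus depends only on the diagonal entries. This proves the first claim. The algebra $E_w$ is spanned by $1,\phi,\tau,\phi\tau$ over $\cO[t(\phi),t(\tau),t(\phi\tau)]$. Hence the quotient by the stated ideal is spanned by $1,\phi,\tau$ over $\cO[U_w^{\pm1}]$. These three elements are linearly independent on $Z_w$.
\end{proof}

\section{Flatness}\label{sFlat}

\begin{thm}\label{thmFlat}
The $\cO$-modules $R$ and $C$ are free of finite rank. The ring $R'$, when it is defined, has no $\ell$-torsion.
\end{thm}

Adjoining the $U_\fp$ with $\fp\in S_0$ is a finite free base change, so we omit them in this section. We treat two cases together. For $R$ and $C$, let $S$ be the set of places dividing $\fn\infty$, and $\Sigma=S_1\cup\{\infty\}$. For $R'$, remove $\infty$ from both sets, and replace $G$ by its quotient unramified at $\infty$.

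\subsection{A presentation of the Galois group}
Let $G_1=G^g\cap\ker\bar\rho$. Let $\Pi$ be the quotient of $G$ obtained by replacing $G_1$ with its maximal pro-$\ell$ quotient. The maps from $G$ to our Cayley--Hamilton algebras factor through $\Pi$. As $G_1$ is the fundamental group of an affine curve over $\overline\F_q$, the group $\Pi$ is finitely generated, and $H^i(\Pi,W)=H^i(G,W)$ for finite $\F_\ell[\Pi]$-modules $W$.

For $w\in\Sigma$, the group $\bar\rho(I_w)$ is unipotent. So the image of $I_w$ in $\Pi$ is pro-$\ell$, and that of $D_w$ is generated by $\phi_w$ and $\tau_w$. Choose a surjection onto $\Pi$ from a free profinite group $\mathcal F$ of rank $m\geq3$, such that the $\phi_w,\tau_w$ $(w\in\Sigma)$ are distinct members of the basis. Let $N$ be the maximal pro-$\ell$ quotient of the kernel. It contains the elements $r_w=\phi_w\tau_w\phi_w^{-1}\tau_w^{-|w|}$. The count of relations below is the usual one; cf.\ \cite{Lub}.

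\begin{lem}\label{lemPres}
\begin{enumerate}
\item $N$ is topologically generated by the $\mathcal F$-conjugates of $m-1$ elements $r_1,\dots,r_{m-1}$.
\item Let $W$ be a finite $\F_\ell[\Pi]$-module and $\Sigma'\subseteq\Sigma$. If $\Sigma'\neq S$ or $H^0(G,W^\ast(1))=0$, then the map
$$\Hom_\Pi(N,W)\to W^{\Sigma'},\qquad\psi\mapsto(\psi(r_w))_w,$$
is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
There is an exact sequence
$$0\to H^1(\Pi,W)\to H^1(\mathcal F,W)\to\Hom_\Pi(N,W)\to H^2(\Pi,W)\to0.$$
The Euler characteristic of $W$ over a function field is zero, so $\Hom_\Pi(N,W)$ has dimension $(m-1)\dim W$. Thus $N/N^\ell[N,N]$ and $\F_\ell[[\Pi]]^{m-1}$ have the same maximal semisimple quotient. Nakayama's lemma gives (1).

Let $W_w\subseteq W$ be the set of values at $r_w$ of $1$-cocycles of $\mathcal F$. Expanding the cocycle gives $W_w=(\tau_w-1)W+(\phi_w-|w|)W$. The values of a cocycle on the basis are arbitrary, so the image in (2) contains $\bigoplus W_w$. The tame quotient of $D_w$ is defined by the single relation $r_w$. Hence evaluating $r_w$ in an extension embeds $H^2(D_w,W)$ in $W/W_w$, and by local duality this is an isomorphism. It remains to see that $H^2(G,W)\to\bigoplus_{w\in\Sigma'}H^2(D_w,W)$ is surjective. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the cokernel for the full set $S$ is $H^0(G,W^\ast(1))^\ast$, and each single local term maps onto it. This proves (2).
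\end{proof}

\subsection{The equations}
Take $X$ as in Section \ref{sCov}, with determinants the values of $\eps$ on the basis of $\mathcal F$. The representation $\bar\rho$ is a point $x_0\in X(k)$. Let $B$ be the completion of $B_0$ at its image, and put $E_B=E_0\otimes_{B_0}B$ and $\widehat X=X\otimes_{B_0}B$. Since $E_B$ is profinite, we have a continuous homomorphism $\mathcal F\to E_B^\times$. The kernel of $\mathcal F\to\Pi$ maps into the pro-$\ell$ group $1+\mathrm{rad}\,E_B$, hence through $N$.

For $r\in N$ write its image as $c(r)+f(r)$, with $c(r)\in B$ and $t(f(r))=0$. Then $2f(r)=r^{-1}(r+1)(r-1)$, and $r+1$ is a unit. So the two-sided ideal generated by the $f_i=f(r_i)$ is the one generated by all $r-1$, $r\in N$. We regard $f=(f_1,\dots,f_{m-1})$ as an invariant section of $\fg^{m-1}$ on $\widehat X$.

Let $Z\to X$ be obtained by replacing the factor $X_w$ with $Z_w$ for each $w\in\Sigma$. Write $L_w$ for the universal lines, $\sO_w(1)=L_w^{-1}$, and
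$$\fu_w=\mathcal Hom(V/L_w,L_w)\cong\sO_w(-2),\qquad\fu_w\subset\fg.$$
Call $\fp\in S_1$ \textit{regular} if $u_\fp^2\neq|\fp|$. In that case the characteristic polynomial of $\phi_\fp$ splits over $B$. Let $\widehat Z$ be the open and closed part of $Z\otimes_{B_0}B$ where $U_\fp$ is the root lifting $u_\fp$, for all regular $\fp$. For such $\fp$, the bundle $\fu_\fp$ is the pullback of a direct summand $\fr_\fp$ of $\fg$ on $\widehat X$, defined by the eigenprojectors of $\phi_\fp$. For the other $w\in\Sigma$ put $\fr_w=0$.

\begin{prop}\label{propV}
On $\widehat Z$, the section $f$ lies in an equivariant subbundle $\cV\subset\fg^{m-1}$ with
$$\cV\cong\fg^{m-1-\#\Sigma}\oplus\bigoplus_{\fp\in S_1}\fu_\fp.$$
The inclusion $\cV\subset\fg^{m-1}$ is the direct sum of a split inclusion and of some of the inclusions $\fu_\fp\subset\fg$.
\end{prop}
\begin{proof}
For each $r\in N$ there is an equivariant map $a_r:\fg^{m-1}\to\fg$ on $\widehat X$ with two properties: $a_r(f)=f(r)$, and the fibre of $a_r$ at $x_0$ sends $(\psi(r_i))_i$ to $\psi(r)$ for all $\psi\in\Hom_\Pi(N,\ad^0\bar\rho)$. Indeed, the set of $r$ for which $a_r$ exists contains the $r_i$. It is closed by compactness, and stable under conjugation and inversion. It is stable under products because
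$$f(rr')=c(r)f(r')+c(r')f(r)+\tfrac12[f(r),f(r')],$$
and $c(r)=1$, $f(r)=0$ at $x_0$. Applying this to the $r_w$, we get a map
$$a:\fg^{m-1}\to\bigoplus_{w\in\Sigma}\fg/\fr_w.$$

We claim that $a$ is surjective at $x_0$. If $S_0\neq\emptyset$, this follows from Lemma \ref{lemPres}. Suppose $S_0=\emptyset$. The group $\bar\rho(G^g)$ acts semisimply, and it is generated by inertia groups, which are unipotent. If it is non-trivial, it therefore acts absolutely irreducibly. Then $H^0(G,\ad^0\bar\rho(1))=0$, and Lemma \ref{lemPres} applies again.

If it is trivial, then (R1) at $\infty$ gives $\bar\rho=1\oplus\eps$, and each $u_\fp$ is $1$ or $|\fp|$. Apply Lemma \ref{lemPres} separately to the summands $k$, $\Hom(1,\eps)$ and $\Hom(\eps,1)$ of $\ad^0\bar\rho$. It suffices that each summand isomorphic to $k(1)$ be the fibre of some $\fr_\fp$. Since the datum is not exceptional, there is a prime with $u_\fp=1\neq|\fp|$. Thus $k(1)\not\cong k$, and for this prime the fibre of $\fr_\fp$ is $\Hom(1,\eps)$. The last summand is isomorphic to $k(1)$ only if $\ell\mid q+1$. Then there is also a prime with $u_\fp=|\fp|=-1$, and for it the fibre is $\Hom(\eps,1)$. This proves the claim.

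Let $\Lambda$ be the ring of equivariant endomorphisms of $\fg$ on $\widehat X$. It is finite over $B$. Its image at $x_0$ is $\End_k(\fg)$, $k^3$ or $k$, according as $\bar\rho$ is irreducible, a sum of distinct characters, or scalar. Indeed, the image commutes with the stabilizer of $x_0$, and it contains the trace-zero parts of the maps $\xi\mapsto\bar\rho(g)\xi\bar\rho(g')$. The kernel lies in the radical, because determinants of elements of $\Lambda$ lie in the local ring $B$.

The source and target of $a$ correspond to projective $\Lambda$-modules, and $a$ is surjective modulo the radical. So $a$ splits, and the Krull--Schmidt theorem gives
$$\fg^{m-1}\cong\ker a\oplus\bigoplus_w\fg/\fr_w,\qquad\ker a\cong\fg^{m-1-\#\Sigma}\oplus\bigoplus_w\fr_w.$$
On $\widehat Z$ we have $f(r_\fp)\in\fu_\fp$. If $\infty\in\Sigma$, we also have $f(r_\infty)=0$, as $\phi_\infty$ acts on $\fu_\infty$ by $q$. Take $\cV=\ker a\oplus\bigoplus_{\fp\in S_1}\fu_\fp/\fr_\fp$.
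\end{proof}

Note that the relative dimension of $Z$ is $\mathrm{rank}(\cV)+3$.

\subsection{The Koszul complex}
Let $\cL=\sO$ or, if $\infty\in\Sigma$, any term of the exact sequence
\begin{equation}\label{eqEuler}
0\to\sO\to\mathcal Hom(L_\infty,V)\to\sO_\infty(2)\to0.
\end{equation}
Contraction with $f$ defines a complex $\cK(\cL)$ of finite $B$-modules without $\ell$-torsion:
$$\cK_i(\cL)=\G\big(\widehat Z,\ \textstyle\bigwedge^i\cV^\ast\otimes\cL\big)^{\SL_2}.$$
By Lemma \ref{lemRes} and (I1), these bundles have no higher equivariant cohomology. Their invariant sections are resolved by the invariants of the tensor products of the resolutions in that lemma, up to passing to the direct summand given by $\widehat Z$.

\begin{prop}\label{propH0}
The group $H_0(\cK(\sO))$ is $R$ if $\infty\in\Sigma$, and $R'$ otherwise. In the first case, $H_0(\cK(\sO_\infty(2)))=C$.
\end{prop}
\begin{proof}
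We treat the first case; the second is the same without the place $\infty$. Put $\cL_1=\mathcal Hom(L_\infty,V)$. By \eqref{eqEuler} it suffices to identify $H_0(\cK(\sO))$ with $R$, and $H_0(\cK(\cL_1))$ with $M$. By Lemmas \ref{lemRes} and \ref{lemLoc}, the natural maps
$$B[U_\fp^{\pm1}]_{\fp\in S_1}\to\cK_0(\sO),\qquad E_B[U_\fp^{\pm1}]_{\fp\in S_1}\to\cK_0(\cL_1)$$
are surjective. Their kernels are generated by elements of the following four kinds.

First, there are the idempotents discarded in defining $\widehat Z$. These vanish in $R$. Second, there is the difference between a Laurent polynomial in $U_w$ and its expression in the generators $W_0$. This vanishes in $R$ by Lemma \ref{lemLoc}.

Third, a summand $\one$ or $\fg$ of $W_1$ maps by $\xi\mapsto t(\xi y)$, where $y\in E_w[U_w^{\pm1}]$ vanishes on $Z_w$. By (I2), for $\sO$ it contributes elements $t(xy)$. For $\cL_1$, where now $w\neq\infty$, it contributes sums of elements $xyx'$ and $t(xy)x'$. These vanish in $R$ and $M$ by Lemma \ref{lemLoc}.

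Fourth, a summand $V$ of $W_1$ contributes elements $xy$, where $y\in E_\infty$ kills $L_\infty$. Every element of $E_\infty$ acts on $L_\infty$ and on $v\in M$ by the same scalar in $\cO$. So $xyv=0$.

We thus obtain surjections $\cK_0(\sO)\to R$ and $\cK_0(\cL_1)\to M$. Now consider $\cK_1$. Every invariant section of $\cV^\ast\otimes\cL$ lifts to $\fg^{m-1}\otimes\cL$. This follows from the last sentence of Proposition \ref{propV}, since $W_0=\fg$ for $j=2$. By (I2), the image of $\cK_1$ is therefore generated by the $t(xf_i)$ for $\sO$, and by the $xf_ix'$ and $t(xf_i)x'$ for $\cL_1$. These relations say exactly that $t$ and the action of $\mathcal F$ factor through $\Pi$. So the two surjections factor through $H_0$.

Conversely, (R1) and the relations defining $M$ hold in $H_0$, since the local ones already hold on $\widehat Z$. The universal properties give the inverse maps.
\end{proof}

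\begin{proof}[Proof of Theorem \ref{thmFlat}]
Let $\cL$ be $\sO$ or $\sO_\infty(2)$, and put $\overline\cK=\cK(\cL)/\ell$ and $\overline B=B/\ell$. To prove that $H_0(\cK(\cL))$ has no $\ell$-torsion, it suffices to show that $H_1(\overline\cK)=0$. Let $b$ be the closed point of $\Spec\overline B$, and $Y$ its complement. We show that the outer terms of the triangle
$$R\G_b(\overline\cK)\to\overline\cK\to R\G(Y,\overline\cK)$$
have no cohomology in negative degrees.

\textit{The closed point.} The graded bundle $\bigwedge^\bullet\cV^\ast\otimes\cL$ is a tensor product of $m-1$ factors. There are $m-1-\#\Sigma$ copies of $\bigwedge^\bullet\fg$, a factor $\sO\oplus\sO_\fp(2)[1]$ for each $\fp\in S_1$, and the factor $\cL$ if $\infty\in\Sigma$. Replace the line bundles by the resolutions of Lemma \ref{lemRes}. Each factor then contributes copies of $\one$ and $\fg$ in homological degrees from $0$ to $3$. Except in the factor at $\infty$, the copies of $\fg$ lie in degrees at most $2$. Hence $\overline\cK$ is obtained, by extensions and direct summands, from complexes $(\cM(\fg^{\otimes n})\otimes_{B_0}\overline B)[d]$ in which either
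$$n\leq m-2,\ \ d\leq3m-3\qquad\text{or}\qquad n=m-1,\ \ d\leq2m-1.$$
In both cases $d$ is at most the depth, by Lemma \ref{lemDepth}. This gives the claim for $R\G_b$.

\textit{The complement.} Let $\mathcal Z$ be the zero scheme of $f$ in $\widehat Z\times_BY$. The scheme $Y$ is Jacobson. So a closed point of $\mathcal Z$ lies over a prime $\mathfrak P$ with $\dim\overline B/\mathfrak P=1$, and gives a continuous representation $\rho$ of $G$ over a local field of characteristic $\ell$. By de Jong's theorem \cite[Thm.~1.2]{dJ}, for such a two-dimensional representation the group $\rho(G^g)$ is finite. Hence some power of $\rho(\phi_\infty)$ is central in $\rho(G)$.

The ratio of the eigenvalues of $\rho(\phi_\infty)$ has infinite order. Otherwise $\rho(G)$ would be finite, and so would $\overline B/\mathfrak P$, which is topologically generated by traces. If $\infty\in\Sigma$, the eigenvalues are $q$ and $1$, so $\mathcal Z$ is empty. This settles that case, and also shows that $R/\ell$ and $C/\ell$ are finite.

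In the other case $\rho=\chi_1\oplus\chi_2$ after a finite extension of scalars. The $\chi_i$ have finite order on $G^g$, so $\chi_1=\bar\chi_1y^{\deg}$ for a one-unit $y\neq1$. Thus $\mathfrak P$ is the kernel of the map $\overline B\to k[[x]]$ given by $\bar\chi_1(1+x)^{\deg}+\bar\chi_2(1+x)^{-\deg}$. Also each $\rho(\phi_\fp)$ has distinct eigenvalues, which leaves finitely many choices for $L_\fp$. So $\mathcal Z$ lies over one point of $Y$, and geometrically consists of finitely many orbits of dimension $2$.

The closure of a component of $\mathcal Z$ in the regular scheme $\widehat Z_k$ therefore has dimension at most $3$. Being invariant, it meets the fibre over $b$, at whose closed points $\widehat Z_k$ has dimension $\mathrm{rank}(\cV)+3$. Hence $f$ is a regular section over $Y$, and its Koszul complex resolves a sheaf. The complex $R\G(Y,\overline\cK)$ is the equivariant cohomology of that sheaf, so it vanishes in negative degrees.
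\end{proof}

\section{The generic fibre}\label{sGen}

Let $K/\Q_\ell$ be a finite extension, enlarged when necessary. Let $\Lambda$ be a finite local $K$-algebra with residue field $K$. Let $t:G\to\Lambda$ be a pseudocharacter reducing to the trace of a semisimple representation $\rho$.

\begin{lem}\label{lemGen}
\begin{enumerate}
\item If $\rho$ is absolutely irreducible, then $t=\tr\rho$.
\item If $\rho$ is reducible, there are a character $\chi$ of finite order and a unit $z$ in a finite free extension of $\Lambda$ such that, on elements of integral degree, $t$ is the trace of
$$\rho_z=\chi z^{\deg}\oplus\chi^{-1}(q/z)^{\deg}.$$
\item Suppose that $\rho$ is reducible, $\Lambda=K$ and $t(\phi_\infty)=q+1$. If an element $v$ of an $E(t)$-module satisfies $\phi_\infty v=qv$, then $E(t)v=Kv$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $t$ is the trace of a deformation of $\rho$, so it suffices to show that $H^1(G,\ad^0\rho)=0$. The representation $\ad^0\rho$ is pure of weight $0$ by \cite{Dr2}. So $H^1(G^g,\ad^0\rho)$ has weights $\geq1$ by \cite{De2}, and has no Frobenius invariants. The remaining term $H^1(\widehat\Z,H^0(G^g,\ad^0\rho))$ has the same dimension as $H^0(G,\ad^0\rho)=0$.

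Now let $\rho$ be reducible, and write $\phi=\phi_\infty$. By class field theory, $G_2=G^g\cap\ker\rho$ has finite index in $G^g$. The quotient $\Delta$ is cyclic, and $G/G_2=\Delta\times\widehat\Z$. Let $\mathcal N\subset E(t)$ be the $K$-span of the $g(h-1)$ with $g\in G^g$ and $h\in G_2$. It is a nilpotent algebra, and $\mathcal N^i/\mathcal N^{i+1}$ is a quotient of $K[\Delta]\otimes H_1(G_2,K)^{\otimes i}$. By Weil's theorem for the curve with fundamental group $G_2$, all eigenvalues of conjugation by $\phi$ on $\mathcal N$ have complex absolute value $>1$.

In particular, every $x\in\mathcal N$ has the form $\phi y\phi^{-1}-y$, so $t(x\phi^n)=0$ for all $n$. Hence $t$ factors through $\Delta\times\widehat\Z$. In the commutative Cayley--Hamilton algebra of this group, $\Delta$ acts through two characters $\chi^{\pm1}$. If they are equal, adjoin a root $z$ of $X^2-t(\phi)X+q$. If not, let $e$ be the projector for $\chi$. Then $e^\iota=1-e$, so $e\phi=ze$ with $z=t(e\phi)$. This proves (2).

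In (3) we have $(\phi-1)(\phi-q)=0$. So conjugation by $\phi$ is semisimple with eigenvalues among $1,q^{\pm1}$, and it must act on $\mathcal N$ by $q$. Then $\phi$ acts on $\mathcal Nv$ by $q^2$, which forces $\mathcal Nv=0$. Thus $G$ acts on $E(t)v$ through an abelian quotient, and $\phi=q$ there. It follows that $(q-1)g$ acts as the scalar $t(g\phi)-t(g)$.
\end{proof}

Suppose that $t$ comes from a homomorphism $R\to\Lambda$ or $R'\to\Lambda$. In case (2), write $\rho$ for $\rho_z$. Then
\begin{equation}\label{eqQ}
\fn_\rho\mid\fn\qquad\text{and}\qquad Q_{\rho,\fp}(U_\fp)=0\quad\text{for all }\fp\mid\fn.
\end{equation}
For $\fp\in S_0$ this follows from $e_\fp\geq1$ and (R0). For $\fp\in S_1$, inertia acts unipotently. If it acts trivially, we use $t(\phi_\fp)=U_\fp+|\fp|U_\fp^{-1}$. If not, then $\rho$ is irreducible, so (R1) gives $(\tau_\fp-1)(\phi_\fp-U_\fp)=0$ in $\Mat_2(\Lambda)$. Thus $U_\fp$ is the eigenvalue of $\phi_\fp$ on the coinvariants.

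\begin{prop}\label{propInj}
The map $C\to\Ta/\T v$ is injective.
\end{prop}
\begin{proof}
By Theorem \ref{thmFlat} we may tensor with $\Ql$, and then localize at a point of the finite algebra $R\otimes_\cO\Ql$. If its representation $\rho$ is reducible, the localization of $C$ is zero by Lemma \ref{lemGen}(3) and Nakayama's lemma.

Suppose $\rho$ is irreducible. The eigenvalues of $\rho(\phi_\infty)$ are $q$ and $1$, so purity forces $\rho$ to be ramified at $\infty$. By (R1) and \eqref{eqQ}, it occurs in \eqref{eqRec}. By Lemma \ref{lemGen}(1) and \eqref{eqQ}, the local ring $\Lambda$ of our point is a quotient of a local factor of $\T_\rho$. It also surjects onto that factor, so the two are equal. The localization of $M$ is a quotient of
$$\Mat_2(\Lambda)/\Mat_2(\Lambda)(\phi_\infty-q)\cong\rho\otimes\Lambda.$$
This module maps isomorphically onto the localization of $\Ta$, because $v$ generates the $q$-eigenspace of $\phi_\infty$ there. Hence $M\to\Ta$ and $C\to\Ta/\T v$ are isomorphisms at this point.
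\end{proof}

\section{The component group at infinity}\label{sComp}

Suppose that $\bar\rho$ is unramified at $\infty$. Define $T_\fa\in R'$ and $h_n\in R'$ by the formal identities
\begin{gather*}
\sum_\fa T_\fa[\fa]=\prod_{\fp\nmid\fn}\big(1-t(\phi_\fp)[\fp]+|\fp|[\fp]^2\big)^{-1}\prod_{\fp\mid\fn}\big(1-U_\fp[\fp]\big)^{-1},\\
\sum_nh_nX^n=(1-t(\phi_\infty)X+qX^2)^{-1}.
\end{gather*}
Define an $R'$-valued function on the vertices of $\sT$ by
\begin{equation}\label{eqphi}
\varphi([j,y])=q^{2-j}\sum_{\deg\fa\leq j-2}T_\fa\,h_{j-2-\deg\fa}\,\nu(\fa y).
\end{equation}

\begin{lem}\label{lemHeight}
Let $\gamma\in\G_0(\fn)$. If the vertices $x$ and $\gamma x$ have the same height, then $\varphi(\gamma x)=\varphi(x)$.
\end{lem}
\begin{proof}
By Theorem \ref{thmFlat}, $R'$ embeds in $R'[1/\ell]$, and hence in the product of the local Artinian quotients of that ring. So we may work in an algebra $\Lambda$ as in Section \ref{sGen}. There $t=\tr\rho$, with $\rho$ either irreducible or equal to $\rho_z$.

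Put $P_\fp(X)=\det(1-X\phi_\fp\mid\rho_{I_\fp})$. Define $\varphi_\rho$ like $\varphi$, but with the Euler factors $P_\fp([\fp])^{-1}$ at $\fp\mid\fn$. By \eqref{eqQ}, the power series $P_\fp(X)/(1-U_\fp X)$ is a polynomial of degree at most $\mathrm{ord}_\fp(\fn/\fn_\rho)$. Hence $\varphi$ is a linear combination of the translates of $\varphi_\rho$ by $\left(\begin{smallmatrix}\mathfrak d&0\\0&1\end{smallmatrix}\right)$, with $\mathfrak d\mid\fn/\fn_\rho$. It suffices to treat these translates.

If $\rho$ is irreducible, then $\varphi_\rho$ is the Fourier expansion of the cuspidal newform attached to $\rho$ \cite{JL,De1}, which is spherical at $\infty$. So the translates are $\G_0(\fn)$-invariant.

For $\rho_z$, the claim is an identity between Laurent polynomials in $z$ with algebraic coefficients. We may check it for complex $z$ of large absolute value. Then $\varphi_\rho$ is the non-constant part of the Fourier expansion of a convergent Eisenstein series of level $\fn_\rho$. The constant terms of this series and of its translates depend only on the height, which gives the claim.
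\end{proof}

We now drop the assumption on $\bar\rho$. Let $\fI\lhd\T$ be as in Theorem \ref{thmB}.

\begin{prop}\label{propSurj}
Every period lies in $\fI$. Moreover, $(\tau_\infty-1)\Ta=\fI v$, and the map $M\to\Ta$ is surjective.
\end{prop}
\begin{proof}
For the first claim we may assume $\fI\neq\T$. Modulo $\fI$ the pseudocharacter $t$ is unramified at $\infty$, so there is a homomorphism $R'\to\T/\fI$. It sends $t(\phi_\infty)$ to $q+1$, and hence $h_n-qh_{n-1}$ to $1$ for all $n\geq0$. Comparing \eqref{eqf} and \eqref{eqphi}, we get
$$\mathbf f(e(j,y))\equiv\varphi([j,y])-\varphi([j-1,y])\pmod\fI.$$
So the period of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is congruent to $\varphi(x)-\varphi(\gamma x)$, for any vertex $x$. If $c=0$, then $\gamma$ preserves heights. If $c\neq0$, then $\gamma$ sends $[\deg c,-d/c]$ to $[\deg c,a/c]$. In both cases Lemma \ref{lemHeight} shows that the period lies in $\fI$.

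By Lemma \ref{lemMon}, we get $(\tau_\infty-1)\Ta\subseteq\fI v$. On the other hand, for $\tau\in I_\infty$ and $g\in G$ the element $((\tau-1)g)^\iota=g^\iota(\tau^{-1}-1)$ kills $v$. Hence
$$(\tau-1)gv=(t(\tau g)-t(g))v.$$
On $\Ta$ each $\tau-1$ is a multiple of $\tau_\infty-1$. So $\tau_\infty-1$ maps the image of $M$ onto $\fI v$. The kernel of $\tau_\infty-1$ is $\T v$, which also lies in the image of $M$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Propositions \ref{propInj} and \ref{propSurj} give $C\cong\Ta/\T v$. In particular $C=C\otimes_R\T$. Compare the exact sequences
$$\T\to M\otimes_R\T\to C\to0,\qquad0\to\T\to\Ta\to\Ta/\T v\to0.$$
They show that $M\otimes_R\T\cong\Ta$, which is Theorem \ref{thmA}.

By \eqref{eqToric}, the involution $W_\fn$ identifies $\Ta/\T v$ with $\cH_0(\fn,\cO)_\fm$, a faithful $\T$-module. Together with Theorem \ref{thmFlat} this gives Theorem \ref{thmB}(i). Part (ii) follows from Lemma \ref{lemMon} and Proposition \ref{propSurj}.
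\end{proof}

\section{Kernels of Eisenstein ideals}\label{sKer}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\bar\rho=1\oplus\eps$. The results above descend to $k=\F_\ell$. Put $\overline M=M\otimes_Rk$. This module has $k(1)$ as a quotient, so $v\neq0$ in it. We never assumed $\T\neq0$, and $C$ is a faithful $\T$-module. Hence $\fm$ is maximal if and only if $\dim\overline M>1$. In that case $\overline M=\Ta/\fm\Ta$, and the Weil pairing twisted by $W_\fn$ gives
$$J[\fm]\cong\Hom(\overline M,\mu_\ell).$$
Moreover $C\cong\Hom(\T,\Z_\ell)$ is the dualizing module of $\T$, and it needs exactly $\dim\overline M-1$ generators. This proves (iii). It remains to compute $\overline M$. Let $\overline E$ be the Cayley--Hamilton algebra of $1+\eps$ over $k$.

(i) Let $e\in\overline E$ be the projector for the eigenvalue $q$ of $\phi_\infty$. Since $e^\iota=1-e$, the two diagonal blocks of $\overline E$ are one-dimensional. The products of the off-diagonal blocks have trace zero, so they vanish. Thus $\overline M$ is an extension of $k(1)$ by the trivial module $(1-e)\overline M$.

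By the universal property, the dual of $(1-e)\overline M$ is the group of classes in $H^1(G,k(-1))$ which vanish on $D_\infty$ and whose extension is killed by the $\delta_\fp$, $\fp\in S_1$. If $u_\fp=|\fp|$, the condition at $\fp$ always holds. If $u_\fp=1\neq|\fp|$, it says that the class is unramified at $\fp$. The condition at $\infty$ also says that the class is unramified.

Residues identify $H^1(G,k(-1))$ with the space of $k$-valued functions on the geometric points of $\fn\infty$ which have sum zero, and on which Frobenius acts by $q^2$. A place $w$ supports such an eigenfunction if and only if $|w|^2=1$ in $k$. The sum of its values is zero if $q^2\neq1$. If $q^2=1$, the sum is $\deg w$ times the common value. The classes we want are those supported on $P$, and they form a space of dimension $h$. Dualizing gives the exact sequence.

(ii) Let $\mathcal N\subset\overline E$ be the augmentation ideal. For $x\in\mathcal N$ we have $x^\iota=-x$. Applying this also to $x^2$ gives $x^2=0$. So $\mathcal N$ is anticommutative, and $(xy)z=-z(xy)=-xyz$ shows that $\mathcal N^3=0$. Such algebras correspond to Lie algebras of class at most $2$, by $[x,y]=2xy$. By Baer's correspondence, the functor $\mathcal N\mapsto1+\mathcal N$ identifies them with the groups of exponent dividing $\ell$ and class at most $2$. Hence $G\to1+\mathcal N$ is the maximal quotient of that kind.

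The image of each $D_\fp$ in this quotient is abelian, as $|\fp|\equiv1\pmod\ell$. So $2\delta_\fp(\sigma,\sigma')=\sigma\sigma'-\sigma'\sigma=0$. Left ideals contained in $\mathcal N$ are two-sided. Therefore $\overline M=k\oplus\mathcal N'$, where $1+\mathcal N'=\mathrm{Gal}(K/F)$ acts by left multiplication. This gives the order of $J[\fm]$ and its field of definition.

By class field theory, $\mathrm{Gal}(K/F)$ needs exactly $d$ generators. The free group of exponent $\ell$ and class $2$ on $d$ generators has order $\ell^{d+\binom d2}$, which gives the upper bound. By Lemma \ref{lemPres}, the maximal pro-$\ell$ quotient of $G$ has a presentation with one relation fewer than generators. After killing $\phi_\infty$ and $\tau_\infty$ we get a minimal presentation with at most $d+1$ relations. These relations are central in the free group above, so $\dim\overline M\geq\binom d2$.
\end{proof}

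\begin{example}
We compare Theorem \ref{thmC} with the calculations in \cite{PW2}.

For $\fn=T^2(T-1)$ one has $U_T=0$. The theorem shows that an odd $\ell\neq p$ is an Eisenstein prime exactly when $\ell\mid q^2-1$. This agrees with $\T(\fn)/\fE(\fn)\cong\Z/q(q^2-1)\Z$.

Let $\fn$ be a product of three distinct primes of degree one, and $\ell\mid q+1$. The non-exceptional Eisenstein maximal ideals are the three for which exactly two of the $u_\fp$ equal $-1$. They account for the three cyclic factors of $\T(\fn)/\fE(\fn)$.

Finally, let $\fn=\fp^2$ and $u_\fp=0$. Parts (i) and (ii) together show that $\fm$ is maximal exactly when $\ell$ divides $(|\fp|^2-1)/(q^2-1)$. Up to a factor of $2$, this number is the order of the cuspidal divisor $[0]-[\infty]$. For all such $\ell$ we get $\dim J[\fm]=2$, so $\T_\fm$ is Gorenstein.
\end{example}

\end{document}
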